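\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,esint,hyperref}
\newcommand\R{\mathbb R}\newcommand\N{\mathbb N}\newcommand\Z{\mathbb Z}
\newcommand\eps{\varepsilon}
\newcommand\Hn{\mathcal H^{n-1}}
\newcommand\calR{\mathcal R}\newcommand\calM{\mathcal M}
\newcommand\calN{\mathcal N}\newcommand\calE{\mathcal E}\newcommand\calW{\mathcal W}
\newcommand\dist{\operatorname{dist}}
\newcommand\res{\mathbin{\llcorner}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\begin{document}
\begin{center}
{\Large A sharp Korn inequality for $GSBD$ functions\\[1mm] with possibly infinite jump set}\\[5mm]
Claude. Autonomous unpublished manuscript\\[5mm]
\begin{minipage}[c]{0.8\textwidth}
We characterize the cohesive fracture energies of linearized elasticity which
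control the full gradient of the displacement. Let $n\ge2$, $p>1$, and let $g_0$ be
a subadditive surface density. All functions $u\in GSBD$ with $e(u)\in L^p$ and
$g_0(|[u]|)$ integrable on the jump set belong to $GSBV$ if and only if
$g_0(t)\ge c\,t\log(1/t)/\log\log(1/t)$ for small $t$. In this case a Korn inequality holds,
and bounded displacements of finite energy are in $SBV$.
The jump set may have infinite measure, and all power laws $g_0(t)=t^q$, $0<q<1$, are covered.
\end{minipage}
\end{center}

\tableofcontents

\section{Introduction and main result}

Korn's inequality is the reason why linearized elasticity can be studied in the
usual Sobolev spaces, although its energy only involves the symmetric part of the
gradient. For a body with cracks, the corresponding question is whether displacements of
finite energy have bounded variation. Much depends on the answer, since the coarea formula,
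the chain rule and the approximation theorems of the $BV$ theory all use the full gradient.
For brittle fracture, where cracks have finite area, the answer is known to be positive.
Here we settle the question for cohesive fracture, where the cost of a crack
vanishes with its opening and the total area may be infinite.

The natural setting is the space $SBD$ of special functions of bounded deformation \cite{ACDM},
whose symmetrized distributional gradient has the form
\[
Eu=e(u)\mathcal L^n+[u]\odot\nu_u\,\Hn\res J_u ,
\]
or, in the absence of a bound on the displacement, Dal Maso's larger space $GSBD$ \cite{DM}.
The model energy is
\begin{equation}\label{energy}
\int_\Omega|e(u)|^p\,dx+\int_{J_u}g_0(|[u]|)\,d\Hn,\qquad 1<p<\infty .
\end{equation}
We call $g_0:[0,\infty)\to[0,\infty)$ \emph{admissible} if it is continuous, nondecreasing,
subadditive, and vanishes exactly at $0$. With $\nabla u$ in place of $e(u)$, this is the class for which
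Conti, Focardi and Iurlano proved density of piecewise affine maps \cite{CFI23},
in view of relaxation and phase-field approximation \cite{CFI25}.

Ornstein \cite{Orn} showed that Korn's inequality fails in $L^1$, see also \cite{CFM}.
Conti, Focardi and Iurlano \cite{CFI18} asked which $SBD$ functions nevertheless have bounded variation.
They proved that bounded piecewise rigid displacements with $\Hn(J_u)<\infty$ do, and they constructed a bounded
$u\in SBD$ with $e(u)=0$, $\Hn(J_u)=\infty$ and $\nabla u\notin L^1$.
Friedrich \cite{Fri} then solved the brittle case. From a planar piecewise Korn inequality he deduced,
in every dimension, that bounded $SBD$ functions with $e(u)\in L^2$ and $\Hn(J_u)<\infty$ are in $SBV$, with
\begin{equation}\label{friedrich}
\|\nabla u\|_{L^1}\le C\|e(u)\|_{L^2}+C\|u\|_{L^\infty}\bigl(1+\Hn(J_u)\bigr),
\end{equation}
and that without boundedness the components of $u$ are in $GBV$.
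Korn--Poincar\'e and Korn inequalities outside an exceptional set, whose size is controlled by $\Hn(J_u)$,
were obtained in \cite{CCF,CCS}.

Less is known if the jump set has infinite measure. There are density \cite{Cri} and compactness \cite{CC}
theorems, which do not estimate $\nabla u$. Caroccia \cite{Car} recently proved that
a $BD$ function is in $BV$ as soon as its approximate gradient is integrable, without giving a criterion for this
integrability. Thus the answer is positive for $g_0\equiv1$ and negative for $g_0(t)=t$.
To our knowledge it was not known for any of the power laws in between.

We show that there is an exact threshold, given by the bounded admissible density
\[
g_*(t):=t\,\frac{\log(1/t)}{\log\log(1/t)}\quad\text{for }0<t\le e^{-e},\qquad
g_*(t):=g_*(e^{-e})\quad\text{for }t>e^{-e}.
\]
Recall that $u\in GSBV(\Omega;\R^n)$ means that $\phi(u)\in SBV_{\rm loc}(\Omega)$
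for all $\phi\in C^1(\R^n)$ with compactly supported gradient.

\begin{theorem}\label{main}
Let $n\ge2$, $p\in(1,\infty)$, and let $\Omega\subset\R^n$ be a bounded open Lipschitz set.
Let $u\in GSBD(\Omega)$ satisfy $e(u)\in L^p(\Omega;\R^{n\times n})$ and $\int_{J_u}g_*(|[u]|)\,d\Hn<\infty$.
Then $u\in GSBV(\Omega;\R^n)$, and for every $M>0$
\begin{equation}\label{korn}
\int_{\{|u|\le M\}}|\nabla u|\,dx\le C\|e(u)\|_{L^p(\Omega)}
+CM\Bigl(1+\int_{J_u}g_*\Bigl(\frac{|[u]|}M\Bigr)d\Hn\Bigr),
\end{equation}
where $C$ depends only on $n$, $p$ and $\Omega$.
\end{theorem}

\begin{theorem}\label{sharp}
Let $n\ge2$, let $\Omega\subset\R^n$ be open and nonempty, and let $g_0$ be admissible with
$\liminf_{t\to0}g_0(t)/g_*(t)=0$. Then there is a compactly supported $u\in SBD(\Omega)\cap L^\infty(\Omega;\R^n)$ with
\[
e(u)=0,\qquad\int_{J_u}g_0(|[u]|)\,d\Hn<\infty,\qquad\int_\Omega|\nabla u|\,dx=\infty .
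\]
\end{theorem}

Since $g_*$ is bounded, \eqref{korn} contains \eqref{friedrich}; our proof does not use the latter.
The other features of \eqref{korn} cannot be improved either. It fails for $p=1$ by \cite{Orn}.
Already for $e(u)=0$ and $\Hn(J_u)<\infty$, no higher power of $|\nabla u|$ need be integrable, and
the restriction to $\{|u|\le M\}$ is necessary \cite[Section~2]{Fri}.

Theorem~\ref{main} is proved through a good-$\lambda$ inequality in the sense of \cite{BG}. We show that,
off an exceptional set, a large rotation which occupies a small fraction of a cube must occupy a fixed fraction
of a nearby cube. Two mechanisms produce this expansion.

The first is geometric. If on most lines the jumps of $u$ are concentrated near a single point, then $u$ is close to
two rigid motions separated by a hyperplane, and each rotation spreads over a half-space. The cubes where this fails
are counted by a one-dimensional inequality. This part adapts the use of monotonicity along lines
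by Cheeger, Kleiner and Naor \cite{CK,CKN}. Alone, it would lead to the density $t\log(1/t)$.

The second mechanism gains the double logarithm. The $L^1$ norm of the mollified strain is monotone in the
scale, and where it hardly grows the strain has an almost constant direction; a similar dichotomy is used in \cite{ASW}.
Fields whose strain has a constant direction are very rigid \cite{Rin,DPR}. We prove a version of this rigidity which is stable
under polynomially small errors. At amplitude $t$, it transports rotations across $c\log\log(1/t)$ scales in one step.

Theorem~\ref{sharp} follows from the laminate of \cite{CFM,CFI18}, with a count of the scales it requires.
For other quantitative forms of Ornstein's theorem see \cite{KW}.

Section~\ref{s:cons} derives consequences of the two theorems. Section~\ref{s:tech} collects the tools:
Korn inequalities in measure, flatness, and the direction of the strain. Section~\ref{s:proof} combines them
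to prove Theorem~\ref{main}, and Section~\ref{s:sharp} contains the construction for Theorem~\ref{sharp}.

\section{Consequences of the Korn inequality}\label{s:cons}

Let $n$, $p$ and $\Omega$ be as in Theorem~\ref{main}. We start with the answer to the question of \cite{CFI18}
for the energies \eqref{energy}.

\begin{corollary}\label{c:char}
For an admissible $g_0$ the following are equivalent:
\begin{enumerate}
\item[(i)] $\liminf_{t\to0}g_0(t)/g_*(t)>0$;
\item[(ii)] every $u\in GSBD(\Omega)$ with finite energy \eqref{energy} is in $GSBV(\Omega;\R^n)$;
\item[(iii)] every bounded $u\in SBD(\Omega)$ with finite energy \eqref{energy} is in $SBV(\Omega;\R^n)$.
\end{enumerate}
If they hold, and $u\in GSBD(\Omega)$ satisfies $|u|\le1$, then
\begin{equation}\label{bv}
|Du|(\Omega)\le C\Bigl(1+\|e(u)\|_{L^p(\Omega)}+\int_{J_u}g_0(|[u]|)\,d\Hn\Bigr),\qquad C=C(n,p,\Omega,g_0).
\end{equation}
\end{corollary}
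\begin{proof}
If (i) holds then $g_*\le Cg_0$ on $[0,\infty)$, and Theorem~\ref{main} gives (ii).
A bounded $GSBV$ function is in $SBV_{\rm loc}$. If $|u|\le1$ then $|[u]|\le Cg_*(|[u]|)$, so \eqref{korn} gives
\eqref{bv}, and (iii) follows after dividing $u$ by a constant.
If (i) fails, the function in Theorem~\ref{sharp} violates both (ii) and (iii).
\end{proof}

In particular, under (i) the coarea formula and the chain rule apply to bounded displacements of finite energy, and sequences
bounded in energy and in $L^\infty$ are bounded in $BV$. The approximation theory of \cite{CFI23} becomes available as well.

\begin{corollary}
Let $g_0$ be admissible and satisfy (i), and let $u\in GSBD(\Omega)$ be bounded with finite energy \eqref{energy}. There are piecewise
affine $u_j\in SBV(\Omega;\R^n)$ and bilipschitz maps $\Phi_j$ of $\Omega$, converging to the identity in $W^{1,\infty}$, such that
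\[
\|u_j\circ\Phi_j-u\|_{BV(\Omega)}\to0,\qquad\int_{J_{u_j}}g_0(|[u_j]|)\,d\Hn\to\int_{J_u}g_0(|[u]|)\,d\Hn .
\]
\end{corollary}
\begin{proof}
By Corollary~\ref{c:char}, $u\in SBV(\Omega;\R^n)$. For $SBV$ functions with $g_0(|[u]|)$ integrable, the assertion is
\cite[Theorem~1.1, Corollaries~2.1 and 2.3]{CFI23} with exponent $1$.
\end{proof}

\section{Technical results}\label{s:tech}

Unless stated otherwise, $c$ and $C$ are positive constants depending only on $n$.
We write $s\wedge t$ for the minimum, $\calM$ for the Hardy--Littlewood maximal operator, and $\calR$ for the space of rigid
motions, that is, affine maps with skew-symmetric gradient. The symbol $|\cdot|$ also denotes the product measure on $\R^n\times S^{n-1}$.
If an affine map $a$ satisfies $|a|\le m$ on a subset of $B_r$ of measure $\theta r^n$, then
\begin{equation}\label{affine}
\sup_{B_r}|a|\le Cm/\theta,\qquad\text{and}\qquad r|\nabla a|\le Cm/\sqrt\theta\quad\text{if }a\in\calR .
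\end{equation}
The second bound holds because the largest singular value of a skew-symmetric matrix is at least double.

We use the following facts from \cite[Sections~5, 8 and 9]{DM}. Functions in $GSBD$ have traces on Lipschitz surfaces, along which they can be glued.
For $v\in GSBD$, $\xi\in S^{n-1}$ and almost every line parallel to $\xi$, the restriction of $v\cdot\xi$ to the line
(the \emph{slice}) is in $SBV_{\rm loc}$. Its derivative has density $e(v)\xi\cdot\xi$, and its jumps lie on $J_v$ and have modulus $|[v]\cdot\xi|$.
For $t>0$ set
\[
j_t^v:=(|[v]|\wedge t)\Hn\res J_v,\qquad\mu^v_t:=|e(v)|\mathcal L^n+j_t^v .
\]
By the area formula, the sum of the moduli of the jumps of a slice, each truncated at $t$, has integral over the parallel lines at most $j^v_t$.

Throughout this section $u\in GSBD(\R^n)$ has bounded support and $\mu^u_1(\R^n)<\infty$, and we set
\[
\kappa(t):=j^u_t(\R^n).
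\]

\subsection{Korn inequalities in measure}

The first lemma is a variant of the Korn--Poincar\'e inequalities in \cite{CCF,CC}.

\begin{lemma}\label{l:KP}
Let $v:B_1\to\R^n$ be measurable, $t>0$, and $d(x,y):=|(v(x)-v(y))\cdot(x-y)|\wedge t$. There is $a\in\calR$ with
\[
\int_{B_1}|v-a|\wedge t\,dx\le Cm,\qquad m:=\int_{B_1}\int_{B_1}d(x,y)\,dx\,dy .
\]
If $v\in GSBD(B_r)$, there is $a\in\calR$ with $\int_{B_r}|v-a|\wedge t\,dx\le Cr\mu_t^v(B_r)$.
\end{lemma}
\begin{proof}
We may assume $m\le ct$. By averaging we find $x_0,\dots,x_n$, near the vertices of a fixed simplex, with
$d(x_i,x_j)\le Cm<t$ and $\int d(x_i,y)dy\le Cm$. The affine interpolant of $v$ at these points has strain at most $Cm$.
Hence there is $a\in\calR$ such that $w:=v-a$ satisfies $|w(x_i)|\le Cm$ for all $i$. Then
\[
|w(y)|\wedge t\le C\sum_i|w(y)\cdot(y-x_i)|\wedge t\le Cm+C\sum_id(x_i,y),
\]
and we integrate in $y$. The second assertion follows by scaling, as slicing gives $m\le C\mu^v_t(B_1)$.
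\end{proof}

The next estimate is obtained by truncation, in the spirit of \cite{Ebo}.

\begin{lemma}\label{l:weak}
Let $v\in GSBD(B_2)$, $a\in\calR$, $s\ge1$ and $m,t>0$ satisfy
\[
\mu_t^v(B_2)\le m,\qquad\int_{B_1}|v-a|\wedge t\,dx\le m,\qquad sm\le ct .
\]
Then in $B_{1/2}$, outside a set of measure $C/s$, $v$ is approximately differentiable and $|\nabla v-\nabla a|\le s^2m$.
\end{lemma}
\begin{proof}
We may assume that $s$ is large. Let $Y$ be the compact set of those $x\in\overline B_{1/2}$ with
$\mu_t^v(B_r(x)\cap B_2)\le smr^n$ for all $r>0$. Then $|B_{1/2}\setminus Y|\le C/s$.
For $h\in(0,1)$ take a Whitney covering of $\overline B_{1/2}$ by balls $B_{r_i/2}(y_i)$ centered in it, with
$r_i=\frac18\max\{h,\dist(y_i,Y)\}$ and bounded overlap of the $B_{r_i}(y_i)$. Let $\zeta_i$ be a subordinate partition of unity with $|\nabla\zeta_i|\le C/r_i$.
Lemma~\ref{l:KP} gives $a_i\in\calR$ with
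\[
\fint_{B_{r_i}(y_i)}|v-a_i|\wedge t\,dx\le Csmr_i .
\]
Since $sm\le ct$, \eqref{affine} gives $|a_i-a_j|\le Csmr_i$ on $B_{r_i}(y_i)$ whenever the supports of $\zeta_i$ and $\zeta_j$ meet.
Hence $v_h:=\sum_i\zeta_ia_i$ satisfies $|e(v_h)|\le Csm$ on $B_{1/2}$, and $v_h\to v$ in measure on $Y$ as $h\to0$.
By Korn's inequality, $v_h$ is within $Csm$ in $H^1(B_{1/2})$ of a rigid motion. For small $h$ we can take this motion to be $a$, by \eqref{affine},
because $|v_h-a|\le Cm$ on half of $B_{1/2}$. A weak limit $\tilde v$ of the $v_h$ satisfies $\|\tilde v-a\|_{H^1}\le Csm$ and $\tilde v=v$ on $Y$.
Thus $\nabla v=\nabla\tilde v$ almost everywhere on $Y$, and Chebyshev's inequality concludes the proof.
\end{proof}

Applying the lemma to $u(x+r\,\cdot)$, at points where $\mu^u_1$ has finite density, and letting $r\to0$ and $s\to\infty$, we see that $\nabla u$
exists almost everywhere. We now remove the assumption on $\mu_t^v$, at the price of an exceptional set.

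\begin{proposition}\label{p:comp}
There are sets $Z_\lambda\subset\R^n$, $\lambda\in\{1,2,4,\dots\}$, with $\sum_\lambda\lambda|Z_\lambda|\le C(1+\mu_1^u(\R^n))$ and the following property.
Let $r\le1$, $B_r(z)\not\subset Z_\lambda$, $a\in\calR$ and $A,s\ge1$ satisfy
\[
\int_{B_{3r}(z)}|u-a|\wedge1\,dx\le A\lambda r^{n+1},\qquad sA\lambda r\le c .
\]
Then $|\nabla u-\nabla a|\le CAs^2\lambda$ in $B_{r/2}(z)\setminus Z_\lambda$, outside a set of measure $Cr^n/s$.
\end{proposition}
\begin{proof}
For $v\in GSBD(\R^n)$ with bounded support let
\[
F_\lambda(v):=\mu_1^v(\R^n)+\int_{\R^n}\calN(u-v)\wedge\lambda\,dx,\qquad
\calN w(x):=\sup_{\rho>0}\frac1{\rho^{n+1}}\int_{B_\rho(x)}|w|\wedge1\,dy .
\]
Then $\Phi(\lambda):=\inf F_\lambda$ lies in $[0,\mu_1^u(\R^n)]$. Choose $v=v_\lambda$ with $F_\lambda(v)\le\Phi(\lambda)+1/\lambda$, and let
$Z'_\lambda:=\{\calN(u-v)>\lambda\}$. Testing $F_{\lambda/2}$ with $v$ gives
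\[
\tfrac\lambda2|Z'_\lambda|\le\Phi(\lambda)-\Phi(\lambda/2)+1/\lambda ,
\]
which can be summed over $\lambda$.

Let $Z''_\lambda$ be the union of the balls $B_r(z)$, $r\le1$, such that for some $a\in\calR$
\begin{equation}\label{defect}
\mu_1^v(B_{2r}(z))>C_*\Bigl(\frac1r\int_{B_{3r}(z)}|v-a|\wedge1\,dx+\lambda r^n\Bigr).
\end{equation}
For such a ball, replace $v$ by $a$ in $B_\rho(z)$, where $\rho\in(2r,3r)$ is chosen so that the new jump on $\partial B_\rho(z)$
costs at most the first term in the bracket. The change $w$ satisfies $\calN w(x)\le C|x-z|^{-n-1}\int|w|\wedge1$ for $|x-z|>6r$.
Hence $\int\calN w\wedge\lambda$ is also at most $C$ times the bracket. Since $\calN$ is subadditive, for $C_*=C_*(n)$ large this
lowers $F_\lambda$ by at least $\lambda r^n$, and the gains add up over any finite family with disjoint $B_{3r}(z)$.
By Vitali's lemma $|Z''_\lambda|\le C\lambda^{-2}$. We set $Z_\lambda:=Z'_\lambda\cup Z''_\lambda$.

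Let $B_r(z)$ be as in the statement. It contains a point where $\calN(u-v)\le\lambda$, so
$\int_{B_{3r}(z)}|v-a|\wedge1\le CA\lambda r^{n+1}$. As \eqref{defect} fails, $\mu_1^v(B_{2r}(z))\le CA\lambda r^n$.
We apply Lemma~\ref{l:weak} to $v(z+r\,\cdot)$ with $t=1$ and $m=CA\lambda r$. This concludes the proof, since
$u=v$ and $\nabla u=\nabla v$ almost everywhere outside $Z'_\lambda$.
\end{proof}

\subsection{Slices and flatness}

Let $V_r^\pm(v)(y,\xi)$ be the sum of the moduli of the jumps of the slice of $v$ on the open segment from $y$ to $y\pm r\xi$.
Let $V_r^{\min}(v)$ and $V_r^{\max}(v)$ be the smaller and the larger of these two numbers. For $R>0$ we set
\[
\calW_R(s,t):=\sum_{r\in R\,2^{\Z}}\frac1r\bigl|\{V_r^{\min}(u)>s,\ V_r^{\max}(u)>t\}\bigr| .
\]
This quantity is nonincreasing in $s$ and in $t$.

\begin{lemma}\label{l:pack}
For all $R,t>0$ one has $\int_0^t\calW_R(s,t)\,ds\le C\kappa(t)$.
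\end{lemma}
\begin{proof}
Fix a line, and let $\omega=\sum_q m_q\delta_q$ be the total variation of the jump part of the slice. By symmetry it suffices to prove
\begin{equation}\label{oneD}
\sum_r\frac1r\int_\R\bigl(\omega(y,y+r)\wedge t\bigr)\chi_{\{\omega(y-r,y)>t\}}\,dy\le4\sum_qm_q\wedge t ,
\end{equation}
where intervals are open. The number $\omega(y,y+r)\wedge t$ is at most the sum of $m_q\wedge t$ over those $q\in(y,y+r)$ with $\omega(y,q)<t$.
Fix $q$, and let $\ell:=\sup\{\rho\ge0:\omega(q-\rho,q)<t\}$. If $q$ contributes at $(y,r)$, then $q-\ell\le y<q$ and $\omega(q-2r,q)>t$, so $2r\ge\ell$.
The total weight of $q$ is therefore at most $\sum_{r\ge\ell/2}\ell/r\le4$. This proves \eqref{oneD}.
\end{proof}

We say that $v\in GSBD(\R^n)$ is \emph{$\delta$-bad} if
\[
\bigl|\{(y,\xi)\in B_{1/\delta}\times S^{n-1}:V^{\min}_{1/\delta}(v)>\delta\}\bigr|>\delta .
\]
We say that $v$ is \emph{$\eps$-flat} if there are a half-space $H$ and $a^\pm\in\calR$ such that
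$|v-a^+\chi_H-a^-\chi_{H^c}|\le\eps$ in $B_{1/\eps}$, outside a set of measure $\eps$.

\begin{lemma}\label{l:flat}
Let $\eps>0$. For all sufficiently small $\delta>0$, every $v$ which is not $\delta$-bad and satisfies $\int_{B_{1/\delta}}|e(v)|\,dx\le\delta$ is $\eps$-flat.
\end{lemma}
\begin{proof}
Let $v_k$ satisfy the assumptions with $\delta_k\to0$. We show that, along a subsequence, there are $H$ and $a_k^\pm\in\calR$ with
\begin{equation}\label{twophase}
v_k-a_k^+\chi_H-a^-_k\chi_{H^c}\to0\quad\text{locally in measure.}
\end{equation}
Call two points \emph{linked} if the total variation of the slice of $v_k$ between them is at most $\theta_k$. If $\theta_k\downarrow0$ slowly enough, then for all $R$
\begin{equation}\label{linked}
|\{(y,\xi)\in B_R\times S^{n-1}:y\text{ is linked to neither of }y\pm R\xi\}|\to0 .
\end{equation}
The \emph{cluster} of a sequence $(a_k)\subset\calR$ is the largest open set where $v_k-a_k\to0$ locally in measure.

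\emph{Step 1. Clusters are convex.}
Assume that $|v_k-a_k|\le\eps_k\to0$ on uniformly bounded sets $F_k$. Let $U$ be a ball and $\beta>0$ be such that
$|\{\zeta:y+\zeta,\,y-\zeta\in F_k\}|\ge\beta$ for all $y\in U$ and large $k$.
By \eqref{linked}, for all $y\in U$ outside a set of vanishing measure, $y$ is linked to $y+\zeta$ or to $y-\zeta$ for at least half of these $\zeta$.
For such $\zeta$ we have $|(v_k-a_k)(y)\cdot\zeta|\le(\theta_k+\eps_k)|\zeta|$. By \eqref{affine}, $U$ is contained in the cluster of $(a_k)$.
In particular a cluster contains the midpoint of any two of its points. Being open, it is convex.

\emph{Step 2. Clusters cover almost all of $\R^n$.}
Fix $R>1>\sigma>0$. On an oriented chord of $B_{R+2}$, the points linked to the first endpoint form an initial interval, with end $q$.
If two points $x$ and $x+\sigma$ of the chord are not linked, then either $x\in[q-\sigma,q]$ or $x$ is linked to neither endpoint.
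By \eqref{linked}, the unlinked pairs in $B_{R+1}$ at distance less than $\sigma$ have measure at most $C_R\sigma^{n+1}$ for large $k$.

Cover $B_R$ by balls $B_{\sigma/8}(z)$ centered on a grid of mesh $c\sigma$, and let $\gamma=\gamma(n)$ be small.
For all but $C_R\sigma^{1-n}$ of the centers, at most a fraction $\gamma$ of the pairs in $B_{\sigma/2}(z)$ is unlinked.
Along a subsequence, the set of these centers does not depend on $k$. For each of them, Lemma~\ref{l:KP} with $t=\theta_k/\gamma$ gives $a_k\in\calR$ with
$|v_k-a_k|\le\theta_k/\gamma$ outside a fraction $C\gamma$ of $B_{\sigma/2}(z)$. By Step~1, $B_{\sigma/8}(z)$ lies in the cluster of $(a_k)$.
Letting $\sigma\to0$ and $R\to\infty$ along a diagonal subsequence, we obtain countably many clusters which cover almost all of $\R^n$.
We may also assume that for any two of their sequences either $a_k-a'_k\to0$, in which case we identify them, or $a_k-a_k'$ stays away from $0$.
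In the latter case the clusters are disjoint.

\emph{Step 3. There are at most two clusters.}
Let $U$ and $U'$ be distinct clusters. Locally in measure for $(x,y)\in U\times U'$,
\[
(v_k(x)-v_k(y))\cdot(x-y)-(a_k-a'_k)(x)\cdot(x-y)\to0 .
\]
The polynomials $(a_k-a_k')(x)\cdot(x-y)$ stay away from $0$. Hence, for any $\eps_k\to0$,
\begin{equation}\label{separated}
|\{(x,y)\in(U\times U')\cap B_R^2:|(v_k(x)-v_k(y))\cdot(x-y)|\le\eps_k\}|\to0 .
\end{equation}
If a line met three clusters, so would all nearby lines, and \eqref{separated} would contradict \eqref{linked} for $y$ in the middle cluster.
Fix $x\in U$. Almost every line through $x$ is therefore covered, up to a null set, by at most two intervals which belong to different clusters.
One of its two rays from $x$ then lies in $U$, so $|U\cap B_R(x)|\ge\frac12|B_R|$ for all $R$. Thus there are at most two clusters.
They are convex, open, disjoint and have dense union. Hence they are complementary half-spaces, or there is only one and it is $\R^n$. This proves \eqref{twophase}.
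\end{proof}

The next lemma says that, close to a large jump, badness can be detected on lines which cross that jump.

\begin{lemma}\label{l:huge}
For every $\delta>0$ there is $\delta'\in(0,\delta)$ with the following property. Let $S\ge1$, and let $v$ be $\delta$-bad with $\int_{B_{1/\delta'}}|e(v)|\,dx\le\delta'$.
Assume that $|\{|v-a|>S\}\cap B_{1/\delta}|>\delta$ for all $a\in\calR$. Then
\begin{equation}\label{hugebad}
\bigl|\{(y,\xi)\in B_{1/\delta'}\times S^{n-1}:V_{1/\delta'}^{\min}(v)>\delta',\ V^{\max}_{1/\delta'}(v)>\delta'S\}\bigr|>\delta' .
\end{equation}
\end{lemma}
\begin{proof}
Suppose that $v_k$, $S_k$ are counterexamples with $\delta'_k\to0$. Then $v_k/S_k$ is not $\delta'_k$-bad, so it satisfies \eqref{twophase} along a subsequence.
By assumption $a_k^+-a_k^-$ stays away from $0$. Thus \eqref{separated} holds for $v_k/S_k$ and the two sides of $\partial H$.
Choose $R$ such that the segment $[y-R\xi,y+R\xi]$ crosses $\partial H$ for all $(y,\xi)\in B_{1/\delta}\times S^{n-1}$ outside a set of measure $\delta/3$.
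We apply \eqref{separated} to the pairs $y\pm s\xi$, $R<s<2R$, and recall that $e(v_k)\to0$ in $L^1_{\rm loc}$. For large $k$ this gives
$V_{2R}^{\max}(v_k)>\delta_k'S_k$ in $B_{1/\delta}\times S^{n-1}$, outside a set of measure $\delta/2$.
Since \eqref{hugebad} fails, $V^{\min}_{1/\delta}(v_k)\le\delta_k'$ there, outside a set of measure $\delta/2+\delta_k'$. Hence $v_k$ is not $\delta$-bad, a contradiction.
\end{proof}

\subsection{The direction of the strain}

We show that where $u$ is close to a rigid motion, its mollified strain is almost a nonnegative multiple of a fixed matrix.
It will be important that the error is controlled by $\kappa(t)$, which is small for small $t$. Set $\eps_0:=|B_1|/8$.

\begin{proposition}\label{p:dir}
There are $C_0\ge1$ and $\sigma_0>0$, depending on $n$, such that for all $t\in(0,1]$ and $\sigma=2^{-m}\le\sigma_0$ there are a probability density
$\varphi_\sigma$ supported in $B_{C\sigma}$ and a function $h_{t,\sigma}\ge0$, with
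\begin{equation}\label{hL1}
\|h_{t,\sigma}\|_{L^1(\R^n)}\le Cm\,\kappa(t),
\end{equation}
for which the following holds. Let $r=2^{-k}\le1$, $\lambda>0$, $0<\tau\le1\le S$, $a\in\calR$, $z\in\R^n$, and
\[
w(y):=\frac{(u-a)(z+ry)}{\lambda r},\qquad\tilde w:=w\chi_{\{|w|\le C_0S\}},\qquad T:=\frac t{\lambda r}.
\]
Assume that $|\{|w|>S\}\cap B_4|\le\eps_0$, and that $h_{t,\sigma}(x)\le\tau\lambda$ and $\calM e(u)(x)\le\tau\lambda$ at some $x\in\overline B_{r/2}(z)$. Then
\begin{equation}\label{dir1}
\int_{B_3}|w-\tilde w|\wedge T\,dy\le C\tau .
\end{equation}
If in addition $T\ge2C_0S$, there are a symmetric matrix $P$ and a function $\rho\ge0$ with
\begin{equation}\label{dir2}
\|e(\tilde w*\varphi_\sigma)-\rho P\|_{L^1(B_2)}\le CS\sqrt\tau/\sigma .
\end{equation}
\end{proposition}
\begin{proof}
\emph{Step 1. Monotonicity along lines.}
Let $\Delta(y,\zeta)$ be the signed sum of the jumps of the slice of $u$ from $y$ to $y+\zeta$, and let $\pi$ be the projection of $\R$ onto $[-t,t]$.
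With $\alpha:=\Delta(y,\zeta)$ and $\beta:=\Delta(y+\zeta,\zeta)$ define
\[
d(y,\zeta):=|\pi(\alpha)|+|\pi(\beta)|-|\pi(\alpha+\beta)| .
\]
Distinguishing equal and opposite signs, one checks that
\begin{equation}\label{dprop}
|\pi(\alpha)+\pi(\beta)-\pi(\alpha+\beta)|\le d,\qquad|\alpha|\wedge|\beta|\wedge t\le d\quad\text{if }\alpha\beta\le0 .
\end{equation}
The numbers $p_k:=2^k\int|\pi(\Delta(y,2^{-k}\zeta))|dy$ are at most $|\zeta|\kappa(t)$, and $2^k\int d(y,2^{-k}\zeta)dy=2(p_k-p_{k-1})$. Hence
\begin{equation}\label{dsum}
\sum_k2^k\int d(y,2^{-k}\zeta)\,dy\le2|\zeta|\kappa(t).
\end{equation}
Consequently
\[
h'(x):=\sum_{k\ge0}2^k\fint_{B_{5\cdot2^{-k}}(x)}\fint_{B_1}d(y,2^{-k}\zeta)\,d\zeta\,dy\qquad\text{satisfies}\quad\|h'\|_{L^1}\le C\kappa(t).
\]

\emph{Step 2. Monotonicity across lines.}
Fix unit vectors $\xi_1,\dots,\xi_J$, $J=n(n+1)/2$, such that $A\mapsto(A\xi_j\cdot\xi_j)_j$ identifies the symmetric matrices with $\R^J$.
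Let $\theta_{k,j}$, $\beta_{k,j}$ and $\gamma_k$ be the uniform probability measures on the segment $[-2^{-k}\xi_j,0]$, on the pair $\{0,-2^{-k-1}\xi_j\}$ and on the ball
$B_{R2^{-k}}$, where $R:=3(J+3)$. With products denoting convolutions, set
\begin{gather*}
\Gamma_k:=\prod_{l\ge k}\gamma_l,\qquad\psi_k:=\gamma_k*\prod_j\beta_{k,j},\qquad\varphi_\sigma:=\Gamma_m*\prod_j\theta_{m,j},\\
X_k^j:=2^k\pi\bigl(\Delta(\cdot,2^{-k}\xi_j)\bigr)*\Gamma_k*\prod_{i\ne j}\theta_{k,i}.
\end{gather*}
The $\R^J$-valued functions $X_k$ satisfy $\|X_k\|_{L^1}\le C\kappa(t)$. Since $\theta_{k,i}=\theta_{k+1,i}*\beta_{k,i}$, \eqref{dprop} and \eqref{dsum} give
$\sum_k\|X_k-X_{k+1}*\psi_k\|_{L^1}\le C\kappa(t)$. Let $\Psi_k:=\psi_k*\dots*\psi_{k+m-1}$ and
\[
h_k:=|X_{k+m}|*\Psi_k-|X_{k+m}*\Psi_k|\ge0 .
\]
Then
\[
\int h_k\,dx\le\|X_{k+m}\|_{L^1}-\|X_k\|_{L^1}+\sum_{l=k}^{k+m-1}\|X_l-X_{l+1}*\psi_l\|_{L^1},
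\]
so that $h_{t,\sigma}:=h'+\sum_{k\ge0}h_k$ satisfies \eqref{hL1}.

We note that $\Psi_k\ge cr^{-n}$ on $B_{3r}$, where $r=2^{-k}$. Indeed, the product of the factors $\gamma_l$, $l>k$, has second moment at most $R^2r^2/3$,
so it gives mass at least $1/4$ to $B_{2Rr/3}$. The factors $\beta_{l,j}$ move mass by at most $Jr$, and $2R/3+J+3=R$.
Choose a unit vector $P\in\R^J$ with $P\cdot X_{k+m}*\Psi_k(x)=|X_{k+m}*\Psi_k(x)|$. Then
\begin{equation}\label{polar}
\fint_{B_{3r}(x)}\bigl(|X_{k+m}|-P\cdot X_{k+m}\bigr)dy\le Ch_k(x)\le C\tau\lambda .
\end{equation}

\emph{Step 3. Proof of \eqref{dir1}.}
From now on $\Delta$, $\pi$ and $d$ refer to $w$ and to the level $T$. Let $I(y,\zeta)$ be the integral of $|e(w)|$ on $[y-\zeta,y+\zeta]$.
If $|w(y\pm\zeta)|\le S$, the second inequality in \eqref{dprop} gives
\[
\bigl(|w(y)\cdot\zeta|/|\zeta|-S\bigr)^+\wedge T\le I(y,\zeta)+d(y-\zeta,\zeta).
\]
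Let $y\in B_3$ with $|w(y)|>C_0S$. If $C_0$ is large, at least half of the $\zeta\in B_1$ satisfy both $|w(y\pm\zeta)|\le S$ and
$|w(y)\cdot\zeta|\ge2|w(y)||\zeta|/C_0$. Therefore
\[
|w(y)|\wedge T\le C\fint_{B_1}\bigl(I(y,\zeta)+d(y-\zeta,\zeta)\bigr)d\zeta .
\]
The integral of the right-hand side over $B_3$ is at most $C(\calM e(u)(x)+h'(x))/\lambda\le C\tau$.

\emph{Step 4. Proof of \eqref{dir2}.}
Let $X(y):=X_{k+m}(z+ry)/\lambda$. The $j$-th components of $X$ and of $e(\tilde w*\varphi_\sigma)$ are the convolutions of one and the same probability measure,
supported in $B_{C\sigma}$, with
\[
\sigma^{-1}\pi(\Delta(y,\sigma\xi_j))\qquad\text{and}\qquad\sigma^{-1}\bigl(\tilde w(y+\sigma\xi_j)-\tilde w(y)\bigr)\cdot\xi_j .
\]
The last increment lies in $[-T,T]$. Hence these two functions differ by at most
\[
\sigma^{-1}\bigl(I(y,\sigma\xi_j)+|w-\tilde w|(y)\wedge2T+|w-\tilde w|(y+\sigma\xi_j)\wedge2T\bigr).
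\]
By \eqref{dir1}, $\|X-e(\tilde w*\varphi_\sigma)\|_{L^1(B_2)}\le C\tau/\sigma$, and in particular $\|X\|_{L^1(B_2)}\le CS/\sigma$.
Finally $\bigl|X-|X|P\bigr|^2=2|X|(|X|-P\cdot X)$, so \eqref{polar} gives $\|X-|X|P\|_{L^1(B_2)}\le C\sqrt{S\tau/\sigma}$. We take $\rho:=|X|$.
\end{proof}

For a strain of constant direction, Korn's inequality holds pointwise, uniformly in the direction.

\begin{lemma}\label{l:point}
Let $w\in C^\infty(B_1;\R^n)$ satisfy $|w|\le1$ and $e(w)=\rho P+f$, where $P$ is a constant symmetric matrix, $\rho\ge0$ and $\|f\|_{C^1}\le1$.
Then $|\nabla w(0)|\le C(1+|e(w)(0)|)$.
\end{lemma}
\begin{proof}
We may assume $P=\operatorname{diag}(p_1,\dots,p_n)$. Fix two indices, and call them $1$ and $2$ so that $|p_2|\le|p_1|$.
Changing the sign of $w$ if needed, we have $p_1\ge0$. It suffices to estimate $\partial_2\phi(0)$, where $\phi$ is the restriction of $w_1$ to the $(x_1,x_2)$-plane.
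Let $q:=p_2/p_1$, with $q:=0$ if $p_1=0$. Then
\[
\partial_1\phi\ge-1,\qquad\partial_2w_2=q\partial_1\phi+f_{22}-qf_{11},\qquad\partial_2\phi+\partial_1w_2=2f_{12},
\]
and therefore $|\partial_2^2\phi+q\partial_1^2\phi|\le C$.
If $q=\alpha^2\ge0$, the function $\phi(\alpha y_1,y_2)$ is bounded and has bounded Laplacian in the unit disc, so $|\partial_2\phi(0)|\le C$.

If $q=-\alpha^2$ with $0<\alpha\le1$, let $D_\pm:=\partial_2\pm\alpha\partial_1$, so that $|D_+D_-\phi|\le C$. At the points $y=s(-\alpha,1)$, $|s|\le\frac12$,
\[
D_+\phi(0)\ge D_+\phi(y)-C=D_-\phi(y)+2\alpha\partial_1\phi(y)-C\ge D_-\phi(y)-C .
\]
Here $D_-\phi(y)$ is the derivative in $s$ of a bounded function. Averaging in $s$ gives $D_+\phi(0)\ge-C$.
The points $s(\alpha,1)$ give in the same way $D_-\phi(0)\le C$. Hence $|\partial_2\phi(0)|\le C+|\partial_1\phi(0)|$.
\end{proof}

A constant direction also prevents the opening of a flat crack from vanishing.

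\begin{lemma}\label{l:hinge}
For every sufficiently large $b$ there is $c_1=c_1(n,b)\in(0,\sigma_0]$ with the following property. Let $H$ be a half-space, $y\in\overline B_{1/2}$ with
$\dist(y,\partial H)\le5/b$, and $a\in\calR$ with $(2b+1)^{-1}\le\sup_{B_4}|a|\le1$. Assume that for some $v$, some $\sigma=2^{-m}\le c_1$, some $\rho\ge0$ and some matrix $P$
\[
\|v-a\chi_H\|_{L^1(B_3)}\le c_1,\qquad\|e(v*\varphi_\sigma)-\rho P\|_{L^1(B_2)}\le c_1 .
\]
Then $|a(y)|\ge c_1$.
\end{lemma}
\begin{proof}
Otherwise, letting $c_1\to0$, we find $H$, $y$ and $a\ne0$ as above such that $a(y)=0$ and $E(a\chi_H)$ is, in $B_2$, a fixed matrix $P\neq0$ times a nonnegative measure.
Thus $a\odot\nu=\rho P$ on $\partial H\cap B_2$, where $\nu$ is the inner normal and $\rho\ge0$ is affine. Let $z$ be the projection of $y$ on $\partial H$.
On $\partial H\cap B_1(z)$ we have $\rho\le2\rho(z)$, hence $|a|\le C|a(z)|$. A skew-symmetric matrix is controlled by its restriction to a hyperplane, so
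$|\nabla a|\le C|a(z)|\le C|\nabla a|/b$. For large $b$ this forces $a=0$, a contradiction.
\end{proof}

\section{Proof of the Korn inequality}\label{s:proof}

Let $u$ be as in Theorem~\ref{main}, and set
\[
\calE=\calE(u):=1+\|e(u)\|_{L^p(\Omega)}+\int_{J_u\cap\Omega}g_*(|[u]|)\,d\Hn .
\]
We extend $u$ by zero to $\R^n$, which adds jumps only on $\partial\Omega$, and let $\Omega':=\{\dist(\cdot,\Omega)<8\}$.
The symbol $\lesssim$ hides constants which depend on $n$, $p$, $\Omega$ and the parameters below, but not on $u$.
Constants denoted by $c$ and $C$ still depend only on $n$.

\subsection{Classification of the cubes}

The parameters are fixed in the following order. In the end all of them depend only on $n$.
\begin{itemize}
\item $b$ is a large power of $2$, $c_1$ is given by Lemma~\ref{l:hinge}, and $\sigma_*\le c_1$ is a power of $2$.
\item $\eta\in(0,1)$ is small; its value is determined in Step~4 of Section~\ref{s:global}.
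\item $\eps>0$ is small, $\delta\le\eps$ is given by Lemma~\ref{l:flat}, and $\delta'$ by Lemma~\ref{l:huge}.
\item $\tau_*>0$ is small, then $N_0$ is a large power of $2$, and finally $K$ is large.
\end{itemize}
Since $\sum_{N\ge2}(s\wedge b^{-N})/\log N\le Cg_*(s)$ for all $s>0$, and $\kappa$ is nondecreasing,
\begin{equation}\label{kappa}
\sum_{N\ge2}\frac{\kappa(b^{-N})}{\log N}\lesssim\calE,\qquad\kappa(b^{-N})\lesssim N^{-1/2}\calE,\qquad\mu_1^u(\R^n)\lesssim\calE .
\end{equation}
This is the only place where the form of $g_*$ is used.

We work with the cubes $Q=n^{-1/2}b^{-k}(z+[0,1)^n)$, $z\in\Z^n$. Such a cube belongs to generation $k$, has diameter $r_Q=b^{-k}$ and center $z_Q$, and we write
$B_Q^R:=B_{Rr_Q}(z_Q)$. Fix a level $\lambda\in\{1,b,b^2,\dots\}$, and define the integer $N(Q)$ and the rescaling $v_Q$ of a function $v$ by
\[
\lambda r_Q=b^{-N(Q)},\qquad v_Q(y):=\frac{v(z_Q+r_Qy)}{\lambda r_Q}.
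\]
Only cubes with $N(Q)\ge N_0/4$ will occur. Set
\[
L_i:=\Bigl\lfloor\frac{i}{16(2n+4)\log_2b}\Bigr\rfloor,\quad\sigma_i:=b^{-4L_i},\quad\tau_i:=\sigma_i^{2n+4}\ge2^{-i/4},\quad t_i:=b^{-2^{i-1}} .
\]
For $2^i\le N<2^{i+1}$ let $L(N):=L_i$, which is comparable to $\log N$, and let $L(Q):=L(N(Q))$. We define
\[
\Theta:=\frac{h_{1,\sigma_*}+\calM e(u)}{\tau_*}+\sum_{2^i\ge N_0}\Bigl(\frac{h_{t_i,\sigma_i}}{\tau_i}+\frac{\calM e(u)}{\tau_i}\wedge\frac{\calM j^u_{t_i}}{\tau_*}\Bigr),
\qquad E_\lambda:=Z_\lambda\cup\{\Theta>\lambda\}.
\]
By \eqref{hL1} and \eqref{kappa}, $\tau_i^{-1}\|h_{t_i,\sigma_i}\|_{L^1}\lesssim i\,2^{-i/4}\calE$. We bound the minimum by the geometric mean and use H\"older's inequality.
With $q:=p/(2p-1)<1$, the weak $(1,1)$ bound for $\calM$ gives $\|\calM j^u_t\|_{L^q(\Omega')}\lesssim\kappa(t)$. The integral of the minimum over $\Omega'$ is therefore
\[
\lesssim\tau_i^{-1/2}\|\calM e(u)\|_{L^p}^{1/2}\|\calM j^u_{t_i}\|_{L^q(\Omega')}^{1/2}\lesssim2^{-i/8}\calE .
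\]
Thus $\|\Theta\|_{L^1(\Omega')}\lesssim\calE$, and with Proposition~\ref{p:comp}
\begin{equation}\label{Esum}
\sum_\lambda\lambda|E_\lambda\cap\Omega'|\lesssim\calE .
\end{equation}

A cube $Q$ is \emph{$a$-quiet}, for $a\in\calR$, if $|\{|(u-a)_Q|>1\}\cap B_4|\le\eps_0$. It is \emph{loud} if there is no such $a$.
It is \emph{bad} if $u_Q$ is $\delta$-bad, and \emph{flat} if $u_Q$ is $\eps$-flat. For a flat cube we express $H$ and $a^\pm$ in the original variables,
so that $|u-a^+\chi_H-a^-\chi_{H^c}|\le\eps\lambda r_Q$ in $B_Q^{1/\eps}$, outside a set of measure $\eps r_Q^n$. We record three properties.

\begin{enumerate}
\item[(P1)] If $Q\not\subset E_\lambda$, then $\int_{B_{1/\delta'}}|e(u_Q)|\le\delta'$, because $\tau_*$ is small. If moreover $Q$ is not bad, it is flat by Lemma~\ref{l:flat}.

\item[(P2)] Let $Q$ be flat. Its descendants $Q'$ lying $j$ generations below, for which $B^4_{Q'}$ meets $\partial H$, cover at most $Cb^{-j}|Q|$.
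This is at most $|Q|/2$ for $j=1$, and at most $\eta|Q|/4$ for some $j=j_0(\eta)$. Since $\eps$ is small, all other descendants with $j\le j_0$ are $a^+$-quiet or $a^-$-quiet,
according to their side. The same is true for cubes $Q'\subset B_Q^7$ of the generation of $Q$ with $B^4_{Q'}\cap\partial H=\emptyset$.

\item[(P3)] Let $Q\not\subset E_\lambda$ be $a$-quiet, with $N(Q)\ge N_0$. By \eqref{dir1} with $t=S=1$,
\begin{equation}\label{L1quiet}
\int_{B_Q^3}|u-a|\wedge1\,dx\le C\lambda r_Q^{n+1}.
\end{equation}
We apply Proposition~\ref{p:comp} with $s=C/\eta$, which is possible since $\lambda r_Q\le b^{-N_0}$. It follows that for some $K_0=K_0(n,\eta)$
\begin{equation}\label{regular}
|\nabla u-\nabla a|\le K_0\lambda\quad\text{and}\quad|u-a|\le1
\end{equation}
in $Q\setminus E_\lambda$, outside a set of measure $\eta|Q|/4$.
\end{enumerate}

The following lemma transports a rotation across $3L(Q)$ generations, with an error that does not depend on their number.

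\begin{lemma}\label{l:transport}
Let $Q$ be bad, $N(Q)\ge N_0$ and $L:=L(Q)$. Let $Q^*\supseteq Q$ be $a^*$-quiet and at most $2L$ generations above $Q$. Let $Q'\subsetneq Q$ be $a'$-quiet,
at most $L$ generations below $Q$, and not contained in $E_\lambda$. Then $|\nabla a'-\nabla a^*|\le C\lambda$, and $|a'-a^*|\le1$ on $Q'$.
\end{lemma}
\begin{proof}
Let $2^i\le N(Q)<2^{i+1}$ and $x\in Q'\setminus E_\lambda$. As $Q$ is bad and $t_i\ge\lambda r_Q$, slicing gives $j^u_{t_i}(B_Q^{2/\delta})\ge c\,\delta^3\lambda r_Q^n$.
Hence $\calM j_{t_i}^u(x)>\tau_*\lambda$. Since $\Theta(x)\le\lambda$, we infer that $\calM e(u)(x)\le\tau_i\lambda$ and $h_{t_i,\sigma_i}(x)\le\tau_i\lambda$.
Proposition~\ref{p:dir} therefore applies to $w:=(u-a^*)_{Q^*}$ with $t_i$, $\sigma_i$, $\tau_i$, $S=1$, and $T\ge b^{2^{i-1}-2L}\ge2C_0$.

Let $s:=r_{Q'}/r_{Q^*}\in[b^{-3L},b^{-1}]$, and let $\vartheta_s$ be a standard mollifier supported in $B_s$. The kernel $\varphi_{\sigma_i}*\vartheta_s$ is supported in $B_{2s}$ and its gradient
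is at most $Cs^{-n-1}$. By \eqref{dir2}, the field $\bar w:=\tilde w*\varphi_{\sigma_i}*\vartheta_s$ satisfies
\[
|\bar w|\le C_0,\qquad\|e(\bar w)-(\rho*\vartheta_s)P\|_{C^1(B_{3/2})}\le Cs^{-n-1}\sigma_i^{n+1}\le C .
\]
Let $z'\in B_{1/2}$ be the rescaled center of $Q'$, $B:=B_{3s}(z')$ and $\alpha:=(a'-a^*)_{Q^*}$.
As $Q'$ is $a'$-quiet, \eqref{dir1} gives $|\alpha|\le C_0+1$ on half of $B$. Thus $|\alpha|\le C$ on $B$, which means $|a'-a^*|\le C\lambda r_{Q^*}\le1$ on $Q'$.
Now $\tilde w-\alpha$ is bounded on $B$, so \eqref{dir1} and \eqref{L1quiet} for $Q'$ yield
\[
\int_B|\tilde w-\alpha|\,dy\le C\int_B\bigl(|\tilde w-w|\wedge1+|w-\alpha|\wedge1\bigr)dy\le Cs^{n+1}.
\]
It follows that $|\nabla\bar w(z')-\nabla\alpha|\le C$, and in particular $|e(\bar w)(z')|\le C$. Lemma~\ref{l:point} on $B_1(z')$ gives $|\nabla\bar w(z')|\le C$.
Hence $|\nabla\alpha|\le C$.
\end{proof}

\subsection{Long chains of loud cubes}

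We now estimate the set where the quiet cubes required by Lemma~\ref{l:transport} do not exist. Let $Q$ be bad, with $N(Q)\ge N_0/2$.
We denote by $\Sigma(Q)$ the set of $x\in Q$ such that the cubes of the next $L(Q)$ generations which contain $x$ are all loud.
We call $Q$ a \emph{satellite} if it is loud, and its $L(Q)$ nearest ancestors are loud and not bad.
The name is explained by the next lemma, which shows that $Q$ lies next to a much larger jump.

\begin{lemma}\label{l:sat}
If $Q\not\subset E_\lambda$ is a satellite, then $u_Q$ satisfies \eqref{hugebad} with $S=b^{L(Q)/2}$.
\end{lemma}
\begin{proof}
Let $L:=L(Q)$ and $x\in Q\setminus E_\lambda$. Let $Q_0\supset\dots\supset Q_L=Q$ be the chain of ancestors, with diameters $r_j$.
For $j<L$ the cube $Q_j$ is flat by (P1). Denote its data by $H_j$ and $a_j^\pm$, and set $d_j:=a_j^+-a_j^-$.
Since $Q_{j+1}$ is loud, $\partial H_j$ meets $B^4_{Q_{j+1}}$, and $|d_j|\ge\lambda r_{j+1}/2$ somewhere in that ball.
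In particular, each side of $\partial H_j$ fills a fixed fraction of $B^5_{Q_{j+1}}$. For $a\in\calR$ let $\|a\|:=|a(x)|+r_L|\nabla a|$.

We claim that $\|d_0\|\ge c_1\lambda r_0$. Set $A:=1+\sup_{B_4}|(d_0)_{Q_0}|$. If $2C_0A\le1/(\lambda r_0)$, we apply Proposition~\ref{p:dir} to
$w:=(u-a_0^-)_{Q_0}$, with $t=1$, $\sigma_*$, $\tau_*$, and $A$ in place of $S$. Since $\eps$ and $\tau_*$ are small, $\tilde w/A$ and $(d_0)_{Q_0}/A$ satisfy the assumptions
of Lemma~\ref{l:hinge} at the point corresponding to $x$. Thus $|d_0(x)|\ge c_1\lambda r_0$.
If instead $2C_0A>1/(\lambda r_0)$, then $|d_0(x)|+r_0|\nabla d_0|\ge c$, and $\|d_0\|\ge cb^{-L}\ge b^{L-N(Q)}=\lambda r_0$. The claim is proved.

For $j\le L-2$ we compare the approximations of $u$ given by $Q_j$ and by $Q_{j+1}$ on $B^5_{Q_{j+1}}$.
By \eqref{affine}, each of $a_j^\pm$ is within $C\eps\lambda r_j$ of one of $a^\pm_{j+1}$ on this ball.
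Thus $d_j$ is within $C\eps\lambda r_j$ of $0$ or of $\pm d_{j+1}$, and $\|d_j\|\le\|d_{j+1}\|+C\eps\lambda r_j$. Summing the geometric series,
\[
\|d_{L-1}\|\ge\tfrac12c_1\lambda r_0=\tfrac12c_1b^L\lambda r_Q .
\]
Suppose that $|(u-a)_Q|\le b^{L/2}$ in $B_{1/\delta}$ outside a set of measure $\delta$, for some $a\in\calR$. By \eqref{affine}, both $a^\pm_{L-1}$ are then within
$Cb^{L/2}\lambda r_Q$ of $a$ on $B_Q^5$. This is impossible for large $N_0$. By (P1), Lemma~\ref{l:huge} applies and gives the conclusion.
\end{proof}

Let $D_\lambda$ be the union of all sets $\Sigma(Q)$, of all satellites, and of all bad cubes with $N(Q)=N_0$.

\begin{proposition}\label{p:D}
One has $\sum_\lambda\lambda|D_\lambda\setminus E_\lambda|\lesssim\calE$.
\end{proposition}
\begin{proof}
\emph{Step 1. Bad cubes.}
For fixed $N$, the levels $\lambda=b^{-N}/r$ correspond to distinct diameters $r$. The balls $B_Q^{1/\delta}$ of one generation have bounded overlap, so Lemma~\ref{l:pack} gives
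\[
\sum_\lambda\lambda\sum_{Q\text{ bad},\,N(Q)=N}|Q|\lesssim b^{-N}\calW_{1/\delta}(\delta b^{-N},\delta b^{-N})\lesssim\kappa(b^{-N}).
\]
This takes care of the bad cubes with $N(Q)=N_0$. By \eqref{kappa}, it also shows that
\begin{equation}\label{badsum}
\sum_\lambda\lambda\int f_\lambda\,dx\lesssim\calE,\qquad\text{where}\quad f_\lambda:=\sum_{Q\text{ bad},\,N(Q)\ge N_0/2}\frac{\chi_Q}{L(Q)} .
\end{equation}

\emph{Step 2. The sets $\Sigma(Q)$.}
Let $L:=L(Q)$, and for $x\in Q$ let $Q^j(x)\ni x$ be the cube $j$ generations below $Q$. Let $x\in\Sigma(Q)\setminus E_\lambda$.
If at least half of $Q^0(x),\dots,Q^{L-1}(x)$ are bad, then $f_\lambda(x)\ge1/4$, because $L(Q^j(x))\le2L$. Otherwise, by (P1), at least half of them are flat.

Let $\ell_j(x)$ be the number of flat cubes among $Q^0(x),\dots,Q^{j-1}(x)$. By (P2), the loud children of a flat cube cover at most half of it.
Hence the integral of $2^{\ell_j}$ over the set where $Q^1,\dots,Q^j$ are loud is nonincreasing in $j$. The points of the second kind thus have measure at most
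$2^{-L/2}|Q|\le C|Q|/L$. Altogether $|\bigcup_Q\Sigma(Q)\setminus E_\lambda|\le C\int f_\lambda\,dx$, and \eqref{badsum} applies.

\emph{Step 3. Satellites.}
Let $s_N$ be the sum over $\lambda$ of $\lambda$ times the measure of the satellites $Q\not\subset E_\lambda$ with $N(Q)=N$.
By Lemma~\ref{l:sat} and the monotonicity of $\calW$, arguing as in Step~1,
\[
s_N\lesssim b^{-N}\calW_{1/\delta'}(\delta'b^{-N},\delta'b^{-N'})\qquad\text{whenever}\quad N-\tfrac12L(N)\le N'\le N .
\]
We average over these integers $N'$, use $L(N)\ge L(N')$, and exchange the sums. Lemma~\ref{l:pack} and \eqref{kappa} give
\[
\sum_Ns_N\lesssim\sum_{N'\ge N_0/4}\frac1{L(N')}\sum_{N\ge N'}b^{-N}\calW_{1/\delta'}(\delta'b^{-N},\delta'b^{-N'})
\lesssim\sum_{N'\ge N_0/4}\frac{\kappa(b^{-N'})}{L(N')}\lesssim\calE .\qedhere
\]
\end{proof}

\subsection{Global estimate}\label{s:global}

\begin{proof}[Proof of Theorem~\ref{main}]
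\emph{Step 1: Stopping cubes.}
Fix $\lambda$, and set
\[
F:=\{|\nabla u|>bK\lambda,\ |u|\le1\}\setminus(E_\lambda\cup D_\lambda).
\]
Among the cubes with $N(Q)\ge N_0$, consider the maximal ones with $|F\cap Q|>\eta|Q|$. These \emph{stopping cubes} are disjoint, meet $\Omega$, and cover almost all of $F$.

\emph{Step 2: One rigid motion for each stopping cube.}
We claim that for every stopping cube $Q$ there are $a\in\calR$ and a cube $\hat Q\subset B^7_Q$ of the same generation such that
\begin{equation}\label{star}
|\nabla u-\nabla a|\le2K_0\lambda\quad\text{and}\quad|u-a|\le2
\end{equation}
hold on a subset of $F\cap Q$ of measure $\eta|Q|/4$, and also in $\hat Q\setminus(E_\lambda\cup D_\lambda)$ outside a set of measure $|Q|/4$.

Assume first that $Q$ is not bad, so that it is flat. We apply (P3) to the quiet descendants $j_0$ generations below $Q$ given by (P2).
It follows that on a subset of $F\cap Q$ of measure $\eta|Q|/2$, \eqref{regular} holds with the rigid motion of the corresponding side.
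One side, with rigid motion $a$, contains half of this subset. As that side meets $Q$, it contains $B^4_{\hat Q}$ for some cube $\hat Q\subset B_Q^7$ of the same generation.
Then $\hat Q$ is $a$-quiet by (P2), and (P3) proves the claim.

Assume now that $Q$ is bad, and let $L:=L(Q)$. We first check that $Q$ and its $2L$ nearest ancestors are not all loud. Suppose they are, and let $Q_1$ be the largest bad one among them.
Then $N(Q_1)\ge N_0/2$ and $L(Q_1)\le L$. If $Q_1$ is at least $L$ generations above $Q$, then $Q\subset\Sigma(Q_1)$. Otherwise $Q_1$ is a satellite.
In both cases $Q\subset D_\lambda$, although $Q$ meets $F$.

Hence one of these cubes, $Q^*$, is $a$-quiet for some $a\in\calR$. The set $Q\setminus\Sigma(Q)$ is a disjoint union of quiet cubes $Q'$, between $1$ and $L$ generations below $Q$.
To those not contained in $E_\lambda$ we apply Lemma~\ref{l:transport} and (P3). We may assume that $K_0$ exceeds the constant in the lemma.
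Then \eqref{star} holds in $Q\setminus(E_\lambda\cup D_\lambda)$ outside a set of measure $\eta|Q|/4$, and the claim follows with $\hat Q=Q$.

\emph{Step 3: The good-$\lambda$ inequality.}
Let $K\ge4K_0$. By \eqref{star} and the definition of $F$, we have $|\nabla a|\ge(bK-2K_0)\lambda$, and $|a|\le3$ on a subset of $Q$ of measure $\eta|Q|/4$. By \eqref{affine},
\[
Kb^{-N(Q)}\le r_Q|\nabla a|\le C\eta^{-1/2}.
\]
For large $K$ this excludes $N(Q)=N_0$. The parent of $Q$ was therefore eligible in Step~1, and by maximality $|F\cap Q|\le b^n\eta|Q|$.
Moreover $|a|\le C\eta^{-1/2}$ on $B_Q^7$. By \eqref{star}, there is $C_1=C_1(n)\ge1$ such that at least half of $\hat Q$ is contained in
\[
G:=\{|\nabla u|>K\lambda,\ |u|\le C_1\eta^{-1/2}\}\cup\bigl((E_\lambda\cup D_\lambda)\cap\Omega'\bigr).
\]
Thus $\calM\chi_G\ge c$ on every stopping cube, and $|F|\le b^n\eta\sum_Q|Q|\le C\eta|G|$.
Writing $m_M(s):=|\{|\nabla u|>s,\ |u|\le M\}|$, we have proved
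\begin{equation}\label{goodlambda}
m_1(bK\lambda)\le C\eta\,m_{C_1/\sqrt\eta}(K\lambda)+C|(E_\lambda\cup D_\lambda)\cap\Omega'| .
\end{equation}

\emph{Step 4: Absorption.}
For $\Lambda>0$ let
\[
Y_\Lambda(M):=\int_0^\Lambda m_M(s)\,ds=\int_{\{|u|\le M\}}|\nabla u|\wedge\Lambda\,dx\le\Lambda|\Omega| .
\]
We multiply \eqref{goodlambda} by $b^2K\lambda$ and sum over the levels with $bK\lambda\le\Lambda$. By \eqref{Esum} and Proposition~\ref{p:D},
\[
Y_\Lambda(1)\le C_2\eta\,Y_\Lambda(C_1\eta^{-1/2})+C'\calE(u),
\]
where $C_2=C_2(n)$, and $C'$ is independent of $u$ and $\Lambda$. We apply this to $u/M$ and $\Lambda/M$, for $M\ge1$, noting that $\calE(u/M)\le\calE(u)$.
The finite number $\bar Y:=\sup_{M\ge1}Y_\Lambda(M)/M$ then satisfies
\[
\bar Y\le C_1C_2\sqrt\eta\,\bar Y+C'\calE(u).
\]
We fix $\eta$ with $C_1C_2\sqrt\eta\le\frac12$ and let $\Lambda\to\infty$. This yields
\begin{equation}\label{linear}
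\int_{\{|u|\le M\}}|\nabla u|\,dx\lesssim M\calE(u)\qquad\text{for all }M\ge1 .
\end{equation}
The case $M=1$, applied to multiples of $u$, is \eqref{korn}.

\emph{Step 5: Bounded variation.}
We adapt the argument of \cite{Car} to unbounded displacements. Let $\phi$ be $1$-Lipschitz and supported in $\overline B_1$.
Given $\zeta\in\R^n$, tile $\R^n$ by cubes $Q$ of diameter $r=2|\zeta|$. Set $m_Q:=Cr^{1-n}\mu^u_1(B_Q^2)$, and let $a_Q$ be given by Lemma~\ref{l:KP} on $B_Q^1$ with $t=1$. Then
\[
\int_Q|\phi(u(x+\zeta))-\phi(u(x))|\,dx\le Cm_Q|Q|+I_Q,\quad I_Q:=\int_Q|\phi(a_Q(x+\zeta))-\phi(a_Q(x))|\,dx .
\]
Let $\alpha:=r|\nabla a_Q|$. By \eqref{affine}, $I_Q\le C\min\{\alpha,\alpha^{-2}\}|Q|$. If $m_Q\ge c$ or $\alpha\le Cm_Q$, this is at most $Cm_Q|Q|$.
In the remaining case assume $I_Q\neq0$, so that $|a_Q|\le1$ somewhere in $B^1_Q$. By Lemma~\ref{l:weak}, $|\nabla u|\ge\alpha/(2r)$ and $|u|\le C(1+\alpha)$ on half of $Q$.
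In all cases
\[
I_Q\le Cm_Q|Q|+Cr\int_Q\frac{|\nabla u|}{(1+|u|)^3}\,dx .
\]
We sum over $Q$. Since $\sum_Qm_Q|Q|\le Cr\mu_1^u(\R^n)$, \eqref{kappa} and \eqref{linear} give $\|\phi(u(\cdot+\zeta))-\phi(u)\|_{L^1}\lesssim|\zeta|\calE$.
By scaling, $\phi(u)\in BV(\Omega)$ for every Lipschitz $\phi$ which is constant outside a ball.

\emph{Step 6: Absence of a Cantor part.}
By the coarea formula, $U:=\{|u|<M\}$ has finite perimeter in $\Omega$ for almost every $M$. For such $M$, $v:=u\chi_U\in BV(\Omega;\R^n)$.
Almost all slices of $v\cdot\xi$ in the direction $\xi$ are in $SBV_{\rm loc}$, so $D^cv\,\xi\cdot\xi=0$ for all $\xi$ \cite[Section~3.11]{AFP}.
The polar of $D^cv$ is thus skew-symmetric. By Alberti's theorem \cite{Alb} it has rank one, and therefore $D^cv=0$.
If $\phi\in C^1(\R^n)$ is constant outside $B_M$, then $\phi(u)$ differs from $\phi(v)\in SBV(\Omega)$ by a multiple of $\chi_{\Omega\setminus U}$.
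Hence $u\in GSBV(\Omega;\R^n)$.
\end{proof}

\section{Optimality of the threshold}\label{s:sharp}

\begin{proof}[Proof of Theorem~\ref{sharp}]
\emph{Step 1: A laminate with controlled scales.}
Let $A(\alpha,\beta):=\alpha e_1\otimes e_2+\beta e_2\otimes e_1$. As in \cite{CFM,CFI18} we use the rank-one splittings
\[
A(1,1)=\tfrac13A(1,-1)+\tfrac23A(1,2),\qquad A(1,2)=\tfrac14A(-2,2)+\tfrac34A(2,2).
\]
Fix an integer $N\ge4$, and set $q:=(1-2/N)^n$. Consider a cube $x_0+(0,\ell)^n$ on which $w$ is affine, with gradient $2^k$ times one of the two left-hand sides.
We realize the corresponding splitting by adding
\[
2^k\frac\ell N\,\zeta(x)\,\psi\Bigl(\frac N\ell(x-x_0)\cdot e_i\Bigr)e_j,\qquad\{i,j\}=\{1,2\}.
\]
Here $\psi$ is the appropriate $1$-periodic sawtooth function. The cutoff $\zeta$ vanishes on the boundary of the cube, equals $1$ at distance at least $\ell/N$ from it, and has $|\nabla\zeta|\le N/\ell$.
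The new gradient is at most $C2^k$. The inner cube, a fraction $q$ of the total, is a union of cubes of side $\ell/(12N)$ on which the gradient takes the two new values, in the exact proportions.

We start from $w(x)=A(1,1)x$ on $(0,1)^n$ and perform the two splittings alternately, $N$ times each. Boundary layers and cubes with skew-symmetric gradient are never modified again.
After $k$ double steps, the cubes still to be split have gradient $2^kA(1,1)$ and total measure $2^{-k}q^{2k}$, where $q^{2k}\ge c$.
The next double step creates boundary layers of measure at most $C2^{-k}/N$. It also creates cubes of total measure at least $c2^{-k}$ where the gradient is skew-symmetric, of norm at least $2^k$.
The final Lipschitz map thus satisfies
\[
|w|\le C,\qquad|\nabla w|\le C2^N,\qquad\int|e(w)|\,dx\le C,\qquad\int_\omega|\nabla w|\,dx\ge cN ,
\]
where $\omega$ is a union of cubes of the grid of mesh $(12N)^{-2N}$, on each of which $w$ is rigid.

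\emph{Step 2: Conversion of the strain into jumps.}
Given a small $t>0$, let $N=N_t$ be the largest integer with $(12N)^{2N}\le1/t$. Then $N_t$ is comparable to $g_*(t)/t$.
Refine the grid to a mesh in $[t/2,t]$. On each of its cubes $Y$, the Korn--Poincar\'e and trace inequalities in $L^1$ \cite{Tem} give $a_Y\in\calR$ with
\[
\frac1t\int_Y|w-a_Y|\,dx+\int_{\partial Y}|w-a_Y|\,d\Hn\le C\int_Y|e(w)|\,dx .
\]
Let $u_t:=a_Y$ on each $Y$, and $u_t:=0$ outside the unit cube. Then $e(u_t)=0$ and $u_t=w$ on $\omega$. Moreover $|u_t|\le C$, because $t2^N\le1$, and
\[
\int_{J_{u_t}}|[u_t]|\,d\Hn\le C,\qquad\Hn(J_{u_t})\le\frac Ct,\qquad\int|\nabla u_t|\,dx\ge cN_t .
\]
Admissibility gives $g_0(s)\le g_0(t)(1+s/t)$ for all $s$. Therefore
\[
\int_{J_{u_t}}g_0(|[u_t]|)\,d\Hn\le C\frac{g_0(t)}t\le C\frac{g_0(t)}{g_*(t)}N_t .
\]

\emph{Step 3: Conclusion.}
Choose $t_j\to0$ with $g_0(t_j)\le2^{-j}g_*(t_j)$ and $r_j:=N_{t_j}^{-1/(n-1)}\le2^{-j}$. For $j\ge j_1$ large, we can place disjoint closed cubes $x_j+[0,r_j]^n$ in a compact subset of $\Omega$.
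The series $u(x):=\sum_{j\ge j_1}u_{t_j}((x-x_j)/r_j)$ converges in the norm of $BD$. Hence $u\in SBD(\Omega)\cap L^\infty(\Omega;\R^n)$ and $e(u)=0$. Finally
\[
\int_{J_u}g_0(|[u]|)\,d\Hn\le C\sum_j2^{-j}<\infty,\qquad\int_\Omega|\nabla u|\,dx\ge c\sum_jr_j^{n-1}N_{t_j}=\infty .\qedhere
\]
\end{proof}

\end{document}
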